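# Lie algebroid modules are representations up to homotopy: a proof by composing cut-offs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mehta proved that Vaintrob's Lie algebroid modules correspond to representations up to homotopy, both up to isomorphism and up to gauge equivalence. We give a short proof from the definitions. In each chart we cut off the positive-degree coefficients of a section, and then we compose these operations. Each cut-off takes frames to frames, so the composite gives the required isomorphism directly. The proof uses no filtration, splitting theorem, Nakayama lemma or homotopy invariance theorem. It needs no bound on degrees, and it works unchanged over every NQ-manifold.

## 1. The theorem

Let $A\to M$ be a Lie algebroid over a smooth (Hausdorff, second countable) manifold. Let $\mathcal O$ be the sheaf of $A$-forms, that is, of functions on $A[1]$, and let $d$ be its differential. Put $C=\mathcal O^0=C^\infty_M$ and $I=\mathcal O^{>0}$. We identify bundles with their sheaves of sections. Module maps preserve degree, and tensor products are over $C$.

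A *frame* of a graded $\mathcal O$-module $P$ over an open set $U$ is a family of homogeneous sections whose germs form an $\mathcal O_x$-basis of $P_x$ for every $x\in U$. A *vector bundle over $A[1]$* is a graded $\mathcal O$-module that has a frame near each point. Its *standard graded vector bundle* is
$$\bar P=P/IP,$$
and we write $p\mapsto\bar p$ for the quotient map.

A frame of $P$ reduces to a $C$-frame of $\bar P$. So $\bar P$ is a graded vector bundle over $M$ with the same rank as $P$ in each degree. Conversely, a graded vector bundle $E$ over $M$ gives the vector bundle $\mathcal O\otimes E$ of $E$-valued $A$-forms, whose standard bundle is $E$.

We use the following notions from [M].

* An *$A$-module* [V] is a vector bundle $P$ over $A[1]$ with a degree $1$ operator $Q$ such that $Q^2=0$ and
$$Q(\alpha p)=(d\alpha)p+(-1)^{|\alpha|}\alpha\,Qp .$$
* A *representation up to homotopy*, or *$\infty$-representation*, on $E$ [AC, GM] is such an operator $D$ on $\mathcal O\otimes E$.
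* A *morphism*, for either kind of object, is an $\mathcal O$-linear map that intertwines the operators.
* Suppose $\bar P$ and $\bar P'$ are both identified with $E$. A *statomorphism* is an $\mathcal O$-linear isomorphism $P\to P'$ that induces the identity of $E$. A *gauge transformation* is a statomorphism from $\mathcal O\otimes E$ to itself. Two operators are *statomorphic*, or *gauge equivalent*, if such a map intertwines them.

Module maps and operators satisfying the Leibniz rule are local. As usual, it therefore makes no difference whether they are given on sheaves or on global sections.

**Theorem** (Mehta [M, Theorem 4.5] in the bounded and semibounded cases).

1. *Isomorphism classes of $A$-modules are in bijection with isomorphism classes of $\infty$-representations of $A$. The bijection preserves the rank in each degree. It therefore restricts to objects that are bounded, bounded below, or bounded above.*
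2. *For every graded vector bundle $E$ over $M$, statomorphism classes of $A$-modules with standard bundle $E$ are in bijection with gauge equivalence classes of $\infty$-representations on $E$. This holds whether the underlying bundle $P$, with $\bar P=E$, is fixed or allowed to vary.*

## 2. Earlier proofs, and what is new

The substance of the theorem is the existence of a statomorphism $\mathcal O\otimes\bar P\to P$. The two-term case is due to Gracia-Saz and Mehta [GM]. I know of three general approaches.

**Filtration.** Mehta [M, §2] filters $P$ by the submodules generated in degrees $\le i$. He identifies the successive quotients and splits one exact sequence for each $i$. The semibounded case is treated by a colimit [M, Remark 2.6]. The same structure theorem underlies the version for Lie $n$-algebroids; see [JMP] and [P, §6.1].

**Split, then invert.** This is the shortest earlier argument I know. First split $P\to\bar P$ over $C$, by averaging local splittings with a partition of unity. Then prove that the $\mathcal O$-linear extension of the splitting is invertible, using nilpotence of $I$ or completeness of a filtration. The second step is the classical Nakayama argument for projective modules (compare [B]). Jiang [J, Lemma 3.6] gives this proof for modules of finite rank over a completed de Rham algebra.

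**Homotopy invariance.** Cattaneo and Jiang [CJ, Lemma 2.8] treat bundles of finite rank over non-positively graded manifolds. They split the base by Batchelor's theorem and apply Seol's homotopy invariance theorem for graded vector bundles [S, Appendix A].

**The contribution of this note** is the proof in §3, which *composes* local operators instead of averaging them. An average of frames need not be a frame, and this is why the split-then-invert proof needs its second step. A composite of maps that preserve frames always preserves frames. So the second step disappears, together with the hypothesis it requires. The proof uses two facts:

* bump functions subordinate to a locally finite cover exist;
* a ring homomorphism takes invertible matrices to invertible matrices.

Bounded, semibounded and unbounded bundles are all handled at once. In §4 we show that the Nakayama step has really been removed: the same proof works in a setting where that step is false.

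Two ideas are borrowed. Rescaling a function of degree $i$ by $t^i$ is the standard dilation of a graded manifold (see [GR]); here $t$ is a cut-off function on $M$. Composing a locally finite family of maps, each supported in one chart, is the device used in the classical proof of homotopy invariance for vector bundles [H, Chapter 3, §4]. We apply it directly to sections of $P$, with no cylinder and no family of pullback bundles. I have not found this argument in the literature. No result from the works cited is used in it.

## 3. The proof

**Lemma.** *For every vector bundle $P$ over $A[1]$ there is a statomorphism $\Phi\colon\mathcal O\otimes\bar P\to P$.*

*Proof.* Choose a locally finite open cover $U_1,U_2,\dots$ of $M$, with a frame of $P$ over each $U_k$. Choose smooth functions $\chi_k$ on $M$ such that
$$\operatorname{supp}(1-\chi_k)\subset U_k,\qquad \prod_k\chi_k=0 .$$
For instance, shrink the cover to a closed cover $K_k\subset U_k$, and let $1-\chi_k$ be a bump function equal to $1$ on $K_k$. The rule
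$$h_k(\alpha)=\chi_k^{|\alpha|}\,\alpha\qquad(\alpha\text{ homogeneous},\ \chi_k^0=1)$$
defines a unital ring endomorphism of $\mathcal O$.

*Cut off.* Let $e=(e_j)$ be the chosen frame over $U_k$, and set
$$S_k\Big(\sum_j\alpha_je_j\Big)=\sum_j h_k(\alpha_j)\,e_j .$$
This is the identity outside $\operatorname{supp}(1-\chi_k)$. It therefore extends by the identity to an additive, degree-preserving sheaf map $S_k\colon P\to P$. This map has three properties:

* (a) $S_k(\alpha p)=\chi_k^{|\alpha|}\,\alpha\,S_k(p)$;
* (b) $\overline{S_k(p)}=\bar p$;
* (c) $S_k$ takes frames to frames.

All three can be checked on stalks, and they are trivial at points outside $U_k$. At a point of $U_k$, (a) holds because $h_k$ is multiplicative, and (b) holds because $h_k(\alpha)-\alpha\in I$. For (c), any frame has the form $Ge$ with $G$ an invertible matrix. Its image is $h_k(G)e$, and $h_k(G)$ has inverse $h_k(G^{-1})$. (For infinite frames, each row of $G$ and of $G^{-1}$ has finitely many nonzero entries, so the products make sense.)

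*Compose.* Put
$$S=\cdots\circ S_3\circ S_2\circ S_1 .$$
Near any point, all but finitely many factors are the identity, so $S$ is well defined. It inherits (b) and (c). It satisfies (a) with $\prod_k\chi_k=0$ in place of $\chi_k$, which says that $S$ is $C$-linear and kills $IP$. Hence
$$\Phi(\alpha\otimes\bar p)=\alpha\,S(p)$$
is a well-defined $\mathcal O$-linear map. For each local frame $(e_j)$ of $P$, it takes the frame $(1\otimes\bar e_j)$ to $(Se_j)$, which is a frame by (c). So $\Phi$ is an isomorphism. By (b), it induces the identity of $\bar P$. ∎

*Proof of the Theorem.* Conjugation by an $\mathcal O$-linear isomorphism preserves the degree of an operator, the Leibniz rule and the equation $Q^2=0$.

Every $\infty$-representation $(E,D)$ is an $A$-module $(\mathcal O\otimes E,D)$, with standard bundle $E$ and the same ranks. By the definitions, two $\infty$-representations are isomorphic exactly when they are isomorphic as $A$-modules. Likewise, two $\infty$-representations on $E$ are gauge equivalent exactly when they are statomorphic as $A$-modules. So in both (1) and (2) we have a well-defined injection from classes of $\infty$-representations to classes of $A$-modules.

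Both injections are onto. Indeed, given an $A$-module $(P,Q)$, the map $\Phi$ of the Lemma is a statomorphism that intertwines the $\infty$-representation $D=\Phi^{-1}Q\Phi$ on $\bar P$ with $Q$.

Finally, fix $P$ with $\bar P=E$. The class of any $D$ on $E$ contains the module $(P,\Phi D\Phi^{-1})$. So restricting to module structures on $P$ gives the same set of classes in (2). ∎

The injections were defined without choices. In particular, the gauge equivalence class of $\Phi^{-1}Q\Phi$ does not depend on the cover, its ordering, the frames or the cut-off functions.

## 4. The proof works where Nakayama's lemma fails

This section is not needed for the Theorem. The proof above used no property of $A$-forms beyond those listed in the next statement, so it proves that statement too.

**Corollary.** *The Lemma and the Theorem hold for every sheaf $(\mathcal O,d)$ of non-negatively graded commutative differential algebras on $M$ with $\mathcal O^0=C^\infty_M$. In particular, they hold over every NQ-manifold. No bound on degrees or ranks is required.*

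Here operators and morphisms are maps of sheaves, and $\mathcal O\otimes E$ is the ordinary, uncompleted tensor product of sheaves.

In this generality the split-then-invert proof breaks down.

**Example.** Let $M$ be a point and $\mathcal O=\mathbb R[x]$, with $|x|=2$. Let $P$ be free on $e_0,e_1,\dots$, with $|e_j|=-2j$. Define
$$
e'_j=\begin{cases}e_j-2x\,e_{j+1}&j\text{ even},\\ e_j&j\text{ odd},\end{cases}
\qquad
e''_j=\begin{cases}e_j&j\text{ even},\\ e_j-2x\,e_{j+1}&j\text{ odd}.\end{cases}
$$
Each family is obtained from $(e_j)$ by a block-diagonal matrix with unipotent blocks of size at most two. So both are frames, and both reduce to $(\bar e_j)$. Their average is
$$f_j=e_j-x\,e_{j+1}.$$
The $\mathbb R$-linear functional on $P$ that sends every $x^me_j$ to $1$ vanishes on the submodule generated by the $f_j$, but not on $e_0$. So $(f_j)$ is not a frame. Thus $\bar e_j\mapsto f_j$ is a splitting of $P\to\bar P$, obtained by averaging, whose $\mathcal O$-linear extension is not surjective.

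This bundle is bounded above and has finite rank in each degree. The $f_j$ also split all the exact sequences of Mehta's filtration. So in the semibounded case over a general N-manifold, sketched in [M, Remark 2.6], the splittings cannot be chosen arbitrarily unless the modules are completed. This does not affect Mehta's theorem for Lie algebroids, where $I$ is nilpotent. The cut-off construction gives an isomorphism in all these cases.
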